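\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\za}{\alpha}
\newcommand{\zl}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A geometric model for cluster categories of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize the cluster category of a closed punctured surface, other than a
sphere with at most four punctures, as a category of geodesics on a hyperbolic
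orbifold. This classifies all its indecomposable objects and expresses the
dimension of $\Ext^1$ between any two of them as a crossing number. The ground
field is algebraically closed of characteristic different from~$2$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The cluster categories of \cite{BMRRT} have geometric models in type $A_n$
\cite{CCS} and in type $D_n$ \cite{Sch}. In the second case, Schiffler proved
that the cluster category is equivalent to a category of tagged edges in a
once-punctured polygon, and that the dimension of $\Ext^1$ counts crossings.
Both polygons are marked surfaces in the sense of \cite{FST}. Such surfaces
have cluster categories by \cite{Am,LF,La}, so one can ask for the same two
theorems in general.

For surfaces with non-empty boundary much is known. Without punctures, the
indecomposable objects were classified in \cite{BZ}, and $\Ext^1$ between
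curves was computed in \cite{ZZZ}. With punctures, Qiu and Zhou \cite{QZ}
proved the crossing formula for tagged curves. Amiot and Plamondon \cite{AP}
described all indecomposable objects, in characteristic different from $2$, by
treating the punctures as orbifold points of order two. These papers use the
boundary to find a triangulation whose Jacobian algebra is gentle or
skewed-gentle, and then apply the classification of modules over such algebras.

For closed surfaces this method is not available. The Jacobian algebras are
finite dimensional and symmetric \cite{La}, and the Auslander--Reiten
components of the cluster category are tubes \cite{VD}. Tameness was proved in
\cite{GLS} by a degeneration, which gives no list of modules. The rigid objects
are understood \cite{Yu}. The sphere with four punctures has a tubular cluster
category and is treated in \cite{BG,CFQZ}. To our knowledge, the indecomposable
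objects have not been classified for any other closed surface.

Here we treat all the remaining closed surfaces, in any genus and with any
number of punctures. We write the surface as $\HH/G$, where $G$ is a Fuchsian
group whose elliptic points lie over the punctures. Tagged edges are replaced
by \emph{tagged geodesics}, which are axes of $G$ with an indecomposable
representation of their stabilizer. Theorem \ref{thm equiv} is a triangle
equivalence between the category of tagged geodesics and the cluster category.
Theorem \ref{thm ext} shows that the dimension of $\Ext^1$ is the crossing
number, for all pairs of objects. The same proof classifies the modules over a
large class of the weighted surface algebras of Erdmann and Skowro\'nski
\cite{ES}. As in \cite{AP}, characteristic $2$ is excluded, and we leave that
case open.

The main step is Theorem \ref{thm dec}: the cone of any morphism between sums of
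tagged geodesics is again such a sum. The equivalence then follows by computing
one endomorphism algebra and applying a recognition theorem of Jasso and Muro
\cite{JM}. Our category is built from a dg version of the continuous Frobenius
category of Igusa and Todorov \cite{IT}. To decompose its objects we adapt the
rectangle measures of persistence theory \cite{CSGO} to the circle at infinity.
The orbifold point of view is that of \cite{AP}, and representations of
stabilizers play the same role as in the covering theory of \cite{DS}.

Section \ref{s1} collects the algebraic background. Section \ref{s2} defines the
category of tagged geodesics, and section \ref{s3} proves that it is
triangulated. The equivalence is established in section \ref{s4} and the
crossing formula in section \ref{s5}. Section \ref{s6} contains applications to
Auslander--Reiten triangles, to module categories and to type $D_n$.

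\section{Preliminaries}\label{s1}

\subsection{Notation}
The field $k$ is algebraically closed and $\operatorname{char}k\ne2$. Paths in
a quiver are composed from left to right. In a triangulated category we put
$\Ext^1(X,Y)=\Hom(X,Y[1])$, and we call $T$ a \emph{tilting object} if
\[\add T=\{X\mid \Ext^1(T,X)=0\}=\{X\mid\Ext^1(X,T)=0\}.\]
For derived categories of dg categories we refer to \cite{Ke1}.

\subsection{Algebras from closed surfaces}
Let $S$ be a closed connected oriented surface, $M\subset S$ a finite non-empty
set of punctures, and $\tau$ an ideal triangulation without self-folded
triangles. The quiver $Q$ has the arcs of $\tau$ as vertices. Each corner of a
triangle gives an arrow between its two sides, directed counterclockwise around
the puncture. There are no loops, and two arrows start at each vertex.

For an arrow $\za$, let $\bar\za$ be the other arrow with the same source. Two
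arrows start at the target of $\za$: the arrow $f(\za)$ in the same triangle,
and the next corner $g(\za)$ around the same puncture. Thus $f^3=1$ and
$gf^2(\za)=\bar\za$.

Let $n_p$ be the number of corners at $p\in M$. Choose integer weights
$m_p\ge1$ and scalars $c_p\in k^*$, and put $N_p=m_pn_p$. We write $N_\za$ and
$c_\za$ for the values at the puncture of $\za$. We call $(\tau,m)$
\emph{admissible} if either
\begin{itemize}
\item $N_p\ge4$ for all $p$, or
\item all $m_p=1$ and $\tau$ is the bipyramid over a triangle, which
triangulates the sphere with five punctures.
\end{itemize}
Let $A_\za$ and $Z_\za$ be the paths $\za\,g(\za)\,g^2(\za)\cdots$ of lengths
$N_\za-1$ and $N_\za$. The \emph{weighted surface algebra} $\Lambda$ of
\cite{ES} is the quotient of $kQ$ by the relations
\[\textup{(R1)}\quad \za\, f(\za)=c_{\bar\za}A_{\bar\za},\qquad\qquad
\textup{(R2)}\quad \za\, f(\za)\,gf(\za)=0 .\]
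The following facts are essentially in \cite{La,ES,GLS}. We include the short
proofs.

\begin{lem}\label{lem alg} Let $(\tau,m)$ be admissible.
\begin{enumerate}
\item If a homomorphism from $kQ$ to a finite dimensional algebra sends the
arrows into the radical and respects \textup{(R1)}, then it respects
\textup{(R2)}.
\item All sufficiently long paths vanish in $\Lambda$, and
$\dim\Lambda\le\sum_{\za\in Q_1}N_\za$.
\item Up to isomorphism, $\Lambda$ does not depend on the scalars $c_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $A_{\bar\za}=A'\delta$ with $\delta$ an arrow, and let $\beta$ be the
last arrow of $A'$. Then $gf(\za)=f(\delta)$ and $\bar\delta=f(\beta)$. Using
(R1) twice, $\za f(\za)gf(\za)$ is a multiple of $A'A_{\bar\delta}$. This path
contains $\beta f(\beta)gf(\beta)$. Its length is
$N_\delta+N_{\bar\delta}-3\ge4$, since $\delta$ and $\bar\delta$ lie at the two
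ends of one arc. By iteration, $\za f(\za)gf(\za)$ lies in every power of the
radical.

(2) The path $\za\,g(\za)\,fg(\za)$ is a multiple of $\za A_{f(\za)}=0$. So a
non-zero path follows $f$ at every step or follows $g$ at every step. By (R1),
\[\za f(\za)f^2(\za)=c_\za Z_\za=c_{\bar\za}Z_{\bar\za}.\]
Moreover $Z_{\bar\za}\,\za=0$, because this path switches from $g$ to $f$. Hence
$\Lambda$ is spanned by the trivial paths, one cycle for each vertex, and the
paths $\za\,g(\za)\cdots$ of lengths $1,\dots,N_\za-1$. Now use $|Q_1|=2|Q_0|$.

(3) Multiply each arrow by a scalar $s_\za\in k^*$. Let $s_\Delta$ and $s_p$ be
the products of these scalars over a triangle $\Delta$ and around a puncture
$p$. The bipartite graph of triangles and punctures, with the corners as edges,
is connected. So the only constraint on these products is
$\prod s_\Delta=\prod s_p$. If all $s_\Delta$ equal $s$, then $c_p$ is replaced
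by $c_ps_p^{m_p}/s$.

Put $w=\prod m_p$, $s=u^w$ and $s_p=u^{w/m_p}\rho_p$, with $\rho_p\in k^*$
arbitrary. Then $c_p$ is replaced by $c_p\rho_p^{m_p}$. If there are $F$
triangles, the constraint reads $u^{w(F-\sum1/m_p)}=\prod\rho_p$. It can be
solved for $u$, because $F=\sum n_p/3>\sum 1/m_p$.
\end{proof}

\subsection{Cluster categories}\label{s cluster}
Suppose that $(S,M)$ is not a sphere with at most four punctures, and take all
$m_p=1$. There is an admissible triangulation: by \cite[Section 5]{La} one can
achieve $n_p\ge4$ for all $p$, except on the sphere with five punctures, where
we take the bipyramid. The relations (R1) are the cyclic derivatives of the
potential of Labardini-Fragoso \cite{LF}. By Lemma \ref{lem alg}, or by
\cite{La}, its completed Jacobian algebra is $\Lambda$.

The \emph{cluster category} $\C_{(S,M)}$ is the generalized cluster category
\cite{Am} of this quiver with potential. Up to triangle equivalence, any other
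ideal triangulation gives the same category \cite{LF,KY}. Our convention is
that its canonical tilting object $T$ satisfies $\End(T)^{op}=\Lambda$. The
other convention amounts to reversing the orientation of $S$.

\begin{prop}\label{prop known}
Let $\mathcal T$ be an algebraic triangulated $k$-category with finite
dimensional morphism spaces and split idempotents. Let $T$ be a basic tilting
object and $\Gamma=\End(T)^{op}$.
\begin{enumerate}
\item The functor $\Ext^1(T,-)$ induces an equivalence from
$\mathcal T/\add T$ to the category of finite dimensional left
$\Gamma$-modules.
\item If $T[2]\cong T$, then $\Gamma$ is self-injective.
\item If $T[2]\cong T$, and $\Gamma$ is connected, not semisimple, and
isomorphic to the completed Jacobian algebra of a quiver with potential, then
$\mathcal T$ is triangle equivalent to the cluster category of that quiver with
potential. The equivalence sends $T$ to the canonical tilting object.
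\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite{KZ}. Statements (2) and (3) are \cite[Theorem A]{JM} and the
recognition theorem for self-injective quivers with potential deduced from it
there.
\end{proof}

\section{The category of tagged geodesics}\label{s2}

In sections \ref{s2} and \ref{s3}, $G$ is any discrete cocompact group of
orientation preserving isometries of the hyperbolic plane $\HH$.

\subsection{Tagged geodesics}
A \emph{line} is a complete unoriented geodesic in $\HH$. We write $xy$ for the
line with endpoints $x,y$ on the circle at infinity, which is oriented
counterclockwise. Two lines \emph{cross} if they meet in exactly one point of
$\HH$. A set of lines is \emph{locally finite} if each compact subset of $\HH$
meets only finitely many of them. Equivalently, it has finite intersection with
each compact subset of the space of lines.

A line $\ell$ is an \emph{axis} if its stabilizer $G_\ell$ acts cocompactly on
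it. Then $G_\ell$ is either infinite cyclic, or an infinite dihedral group
$D_\infty$ generated by two half-turns. Let $\chi$ be the character of $G_\ell$
which is $1$ on translations and $-1$ on half-turns.

It is standard that the orbit of an axis is locally finite, and that distinct
axes have no common endpoint. Conversely, \emph{a locally finite $G$-invariant
set of lines is a finite union of orbits of axes}. Indeed, choose a compact set
$E$ with $GE=\HH$. Every orbit contains a line meeting $E$, so there are
finitely many orbits. If $h_1^{-1}\ell,\dots,h_r^{-1}\ell$ are the translates
of $\ell$ meeting $E$, then $\ell\subset\bigcup_i G_\ell h_iE$.

A \emph{system} is a family $\V=(V_\ell)$ of finite dimensional vector spaces,
indexed by the lines and with locally finite support, together with an action
of $G$ by isomorphisms $h:V_\ell\to V_{h\ell}$. A \emph{tagged geodesic} is an
indecomposable system, up to isomorphism. By the above, it is the $G$-orbit of
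a pair $(\ell,V)$, where $\ell$ is an axis and the \emph{tag} $V$ is an
indecomposable finite dimensional $kG_\ell$-module.

\begin{rem}
The tags are well known. For $\ZZ$ they are the invertible Jordan blocks. For
$D_\infty$ there are the modules induced from Jordan blocks with eigenvalue
$\zeta\ne0,\pm1$, where $\zeta$ and $\zeta^{-1}$ give the same module, and four
further modules in each dimension. The four of dimension one assign a sign to
each of the two generating half-turns. They are the tags of \cite{FST,Sch}.
\end{rem}

\begin{lem}\label{lem K}
Let $K=G_\ell$ for an axis $\ell$. Then $kK$ has global dimension one. For
finite dimensional modules $V,W$, the space $\Ext^1_K(V,W)$ is naturally dual
to $\Hom_K(W,V\otimes\chi)$. If $U$ is coinduced from a finite subgroup of $K$,
then $\Ext^1_K(V,U)=0$.
\end{lem}

\begin{proof}
Suppose that $K$ is generated by half-turns $\sigma,\sigma'$. Its action on
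$\ell$ gives a resolution
\[0\to kK\to k[K/\langle\sigma\rangle]\oplus k[K/\langle\sigma'\rangle]\to k\to0,\]
which is projective because $2\in k^*$. Put $R=\Hom_k(V,W)$. Then
$\Ext^1_K(V,W)=R/(R^\sigma+R^{\sigma'})$. The dual of this space is the subspace
of $R^*=\Hom_k(W,V)$ on which $\sigma$ and $\sigma'$ act by $-1$. For
$K=\langle h\rangle$ one gets $R/(h-1)R$, whose dual is $(R^*)^h$. The last
statement is Shapiro's lemma.
\end{proof}

\subsection{Crossing numbers}
If $\ell$ and $\ell'$ cross, then $G_{\ell\ell'}=G_\ell\cap G_{\ell'}$ is either
trivial or generated by the half-turn about the crossing point. The
\emph{crossing number} of two systems is
\begin{align*}
e(\V,\W)={}&\sum_{(\ell,\ell')}\dim\Hom_{G_{\ell\ell'}}(V_\ell,W_{\ell'}\otimes\chi)\\
&+\sum_\ell\Big(\dim\Hom_{G_\ell}(V_\ell,W_\ell\otimes\chi)
+\dim\Hom_{G_\ell}(W_\ell,V_\ell\otimes\chi)\Big).
\end{align*}
The first sum runs over the $G$-orbits of ordered pairs of crossing axes, and
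the second over the $G$-orbits of axes. Only finitely many terms are non-zero,
because the supports are locally finite and $G_\ell$ is cocompact on $\ell$.

Thus an ordinary crossing contributes $\dim V_\ell\cdot\dim W_{\ell'}$. A
crossing at the center of a half-turn in $G$ contributes $v^+w^-+v^-w^+$, where
$v^\pm$ and $w^\pm$ are the dimensions of its eigenspaces in $V_\ell$ and
$W_{\ell'}$. In particular, $e$ is symmetric.

\subsection{Elementary moves}
For points $x,y$ at infinity, let $P(x,y)$ be the vector space with basis the
counterclockwise paths from $x$ to $y$. Constant paths and paths winding
several times are allowed. We define a dg category $\LL$ whose objects are the
lines; compare \cite{IT}. For every $n\in\ZZ$, let $\LL^n(\ell,\ell')$ be the
direct sum of the four spaces $P(x,y)$, with $x$ an endpoint of $\ell$ and $y$
an endpoint of $\ell'$. Composition is concatenation of paths.

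Let $d_\ell$ be the sum of the two paths into which the endpoints of $\ell$ cut
the circle. Then $d_\ell^2$ is the full turn, which commutes with all paths. So
\[\partial\phi=d_{\ell'}\circ\phi-(-1)^n\phi\circ d_\ell,\qquad \phi\in\LL^n(\ell,\ell'),\]
is a differential. The group $G$ acts strictly on $\LL$.

For $\ell=ab$, the element $\epsilon=1_a-1_b$ is an invertible cocycle of
degree one, on which $G_\ell$ acts by $\chi$. Hence it suffices to compute
cohomology in degree zero.

Suppose that $\ell=ab$ and $\ell'=a'b'$, with $a\le a'<b\le b'<a+2\pi$ in
angular coordinates. The \emph{elementary move} $\ell\to\ell'$ is the sum of the
shortest paths $a\to a'$ and $b\to b'$, placed in degree zero. It moves the
endpoints counterclockwise, and neither of them reaches the initial position of
the other. Crossing lines are joined by an elementary move in each direction.
The group $G$ permutes the elementary moves, and they commute with $\epsilon$
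up to sign.

For crossing lines, let $\angle(\ell,\ell')\in(0,\pi)$ be the counterclockwise
angle from $\ell$ to $\ell'$.

\begin{lem}\label{lem moves}
\begin{enumerate}
\item If there is an elementary move $\ell\to\ell'$, it is a basis of
$H^0\LL(\ell,\ell')$. Otherwise this space is zero.
\item A composition of elementary moves is an elementary move if neither
endpoint reaches the initial position of the other. Otherwise it is a
coboundary.
\item If $\ell,\ell',\ell''$ cross pairwise, then the composition
$\ell\to\ell'\to\ell''$ is an elementary move if and only if
$\angle(\ell,\ell')<\angle(\ell,\ell'')$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift the endpoints of $\ell$ and $\ell'$ to increasing sequences $(a_i)$ and
$(b_i)$ of real numbers, with $a_{i+2}=a_i+2\pi$ and $b_{i+2}=b_i+2\pi$. Let
$p_{i,r}$, for $i$ modulo $2$, be the path from $a_i$ to $b_{i+r}$. It exists
when $a_i\le b_{i+r}$. These paths form a basis, and in degree $n$
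\[\partial p_{i,r}=p_{i,r+1}-(-1)^np_{i-1,r+1}.\]
So the sums $p_{0,r}+p_{1,r}$ in which both terms exist form a basis of the
$0$-cocycles. The coboundaries are spanned by those sums for which one of the
$p_{i,r-1}$ exists. This proves (1) and (2).

For (3), let $\ell$ be the imaginary axis in the upper half-plane. A line
crossing it has endpoints $-u<0<v$, and its angle with $\ell$ has cosine
$(u-v)/(u+v)$. Since $\ell'$ and $\ell''$ cross, either $v'<v''$ and $u'>u''$,
or both inequalities are reversed. The first case is the one in which the
composition is an elementary move, and it is the one in which the angle
increases.
\end{proof}

\subsection{The category $\C$}\label{s C}
A point at infinity is \emph{generic} if it is not an endpoint of an axis. All
but countably many points are generic. Let $\LL_0\subset\LL$ be the full dg
subcategory of \emph{generic lines}, those with two generic endpoints. Let $\D$
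be the derived category of right dg $\LL_0$-modules. Let $\D^G$ be the derived
category of $G$-equivariant dg modules, that is, of dg modules over the skew
group dg category $\LL_0\rtimes G$.

Every line $\ell$ defines a dg module $\hat\ell=\LL(-,\ell)|_{\LL_0}$. Every
system $\V$ defines an equivariant dg module
\[X(\V)=\bigoplus_\ell\hat\ell\otimes V_\ell ,\]
where the sum is over all lines. We write $X(\ell,V)$ if $\V$ is the orbit of a
pair $(\ell,V)$. The \emph{category of tagged geodesics} $\C=\C(G)$ is the full
subcategory of $\D^G$ of objects isomorphic to some $X(\V)$.

For $Y\in\D$ and any line $\ell$, put $H^n_Y(\ell)=\Hom_\D(\hat\ell,Y[n])$. For
a generic line $\zl$, this is the cohomology of the complex $Y(\zl)$. We
abbreviate $H_Y^0$ to $H_Y$ or $H$. All unnamed maps between these spaces are
induced, contravariantly, by elementary moves.

\begin{lem}\label{lem exact}
If $x,y,z$ are generic points in counterclockwise order, then
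$H(yz)\to H(xz)\to H(xy)$ is exact.
\end{lem}

\begin{proof}
Adjoin to $\LL$ a degenerate object $yy$, for which the two paths in $d$ are the
constant path and the full turn. It is contractible. Take the obvious maps
$xy\to xz\oplus yy\to yz$, with a minus sign on $yy\to yz$. On the first
endpoints they give $x\to x\oplus y\to y$, and on the second they give
$y\to z\oplus y\to z$. Both sequences are split exact. So we obtain a short
exact sequence of dg modules, and hence a triangle
$\widehat{xy}\to\widehat{xz}\to\widehat{yz}\to\widehat{xy}[1]$ in $\D$.
\end{proof}

We will use two conditions on $Y$.
\begin{itemize}
\item[(F)] If the generic lines $\zl,\zl'$ cross, then $H(\zl')\to H(\zl)$ has
finite rank.
\item[(C)] For each generic line $xy$, we have $H(xy)=\varinjlim H(x'y')$, where
the generic points $x'>x$ and $y'>y$ decrease to $x$ and $y$.
\end{itemize}
By means of $\epsilon$, each condition implies the same condition for all $H^n$.

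A \emph{box} is a set $B=(x,x')\times(y,y')$, where $x<x'<y<y'<x+2\pi$ are
generic. We regard it as the set of lines with one endpoint in each of the two
open intervals. Boxes are relatively compact, and they form a basis of the
topology of the space of lines. Put
\[Y(B)=\im\big(H(xy)\to H(x'y')\big).\]
The move $x'y'\to xy$ used here takes $x'$ to $y$ and $y'$ to $x$.

Let $Y=X(\W)$. By Lemma \ref{lem moves}, $H(xy)$ is the direct sum of the
$W_\ell$ with $\ell$ crossing $xy$. The map to $H(x'y')$ is the identity on
$W_\ell$ if $\ell\in B$, and zero otherwise. Hence
\begin{equation}\label{eq box}
Y(B)=\bigoplus_{\ell\in B}W_\ell ,
\end{equation}
so $X(\W)$ satisfies (F). It also satisfies (C), because each summand
$\hat\ell$ does.

\subsection{Morphisms}

\begin{lem}\label{lem lim}
Let $\ell=ab$ be an axis, and let $\ell_j=x_jy_j$ be generic lines whose
endpoints increase strictly to $a$ and $b$. If $Y$ satisfies \textup{(F)}, then
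$H^n_Y(\ell)=\varprojlim H^n_Y(\ell_j)$. For $Y=X(\W)$, the projections onto the
summands give an isomorphism of $G_\ell$-modules
\[H^n_Y(\ell)\cong\prod_{\ell'}H^n\LL(\ell,\ell')\otimes W_{\ell'},\]
where $\ell'$ runs over $\ell$ and the lines crossing $\ell$.
\end{lem}

\begin{proof}
A generic line crosses $\ell_j$ for large $j$ if and only if it crosses $\ell$.
By Lemma \ref{lem moves}, the map $\varinjlim\hat\ell_j\to\hat\ell$ is therefore
a quasi-isomorphism. The $\varprojlim^1$ term in the Milnor sequence vanishes,
since (F) implies the Mittag-Leffler condition. This proves the first
statement.

For $Y=X(\W)$, each transition map kills all but finitely many summands. So the
limit does not change if we replace direct sums by products, and we may treat
each axis $\ell'$ separately. If $\ell'$ equals or crosses $\ell$, the inverse
system is eventually constant, with value $H^n\LL(\ell,\ell')\otimes W_{\ell'}$.
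Otherwise $\ell'$ has no endpoint in common with $\ell$, and the inverse system
is eventually zero.
\end{proof}

Thus a morphism $\phi:X(\V)\to X(\W)$ in $\D$ is a \emph{matrix} of linear maps
$\phi_{\ell\ell'}:V_\ell\to W_{\ell'}$, indexed by pairs of equal or crossing
axes. By evaluating on the lines $\ell_j$, we see that composition is given by
\begin{equation}\label{eq matrix}
(\psi\circ\phi)_{\ell\ell''}=\sum_{\ell'}\psi_{\ell'\ell''}\circ\phi_{\ell\ell'},
\end{equation}
where the sum is over those $\ell'$ for which $\ell\to\ell'\to\ell''$ is an
elementary move. These lines lie in a compact set, so the sum is finite. If
$\ell''=\ell$, then only $\ell'=\ell$ occurs.

\begin{lem}\label{lem uct}
Let $\ell$ be an axis, $K=G_\ell$, and $V$ a finite dimensional $kK$-module. For
$Y\in\D^G$ there is an exact sequence, natural in $Y$,
\[0\to\Ext^1_K(V,H_Y^{-1}(\ell))\to\Hom_{\D^G}(X(\ell,V),Y)\to\Hom_K(V,H_Y(\ell))\to0 .\]
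The surjection takes the underlying morphism in $\D$ and restricts it to
$\hat\ell\otimes V$.
\end{lem}

\begin{proof}
We may assume that $Y$ is homotopically injective. It remains so after
forgetting the action of $G$, because the forgetful functor has an exact left
adjoint. So the complex of $kK$-modules $R=\Hom^\bullet_{\LL_0}(\hat\ell,Y)$ has
cohomology $H_Y^*(\ell)$.

The functor $X(\ell,-)$, extended to complexes of $kK$-modules, preserves
quasi-isomorphisms and is left adjoint to $\Hom^\bullet_{\LL_0}(\hat\ell,-)$.
Hence the middle term is the space of morphisms $V\to R$ in the derived
category of $kK$. Now use a projective resolution of $V$ of length one.
\end{proof}

\begin{prop}\label{prop hom}
For systems $\V,\W$ and $n\in\ZZ$, there is an exact sequence
\begin{multline*}
0\to\bigoplus_\ell\Ext^1_{G_\ell}(V_\ell,W_\ell\otimes\chi^{n-1})
\to\Hom_{\D^G}(X(\V),X(\W)[n])\\
\to\bigoplus_\ell\Hom_{G_\ell}(V_\ell,W_\ell\otimes\chi^n)\ \oplus
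\bigoplus_{(\ell,\ell')}\Hom_{G_{\ell\ell'}}(V_\ell,W_{\ell'}\otimes\chi^n)\to0,
\end{multline*}
with sums over the $G$-orbits of axes and of ordered pairs of crossing axes.
For $n=0$, the surjection sends a morphism to its matrix, and its target is the
space of $G$-invariant matrices.
\end{prop}

\begin{proof}
Let $Y=X(\W)$. By Lemma \ref{lem lim}, the $G_\ell$-module $H^n_Y(\ell)$ is the
direct sum of $W_\ell\otimes\chi^n$ and finitely many coinduced modules. There
is one of these for each $G_\ell$-orbit of lines $\ell'$ of the support crossing
$\ell$, and it is coinduced from the $G_{\ell\ell'}$-module
$W_{\ell'}\otimes\chi^n$. Apply Lemmas \ref{lem uct} and \ref{lem K}.
\end{proof}

\section{Triangulated structure}\label{s3}

We will show that conditions (F) and (C) characterize the objects of $\C$.
Formula (\ref{eq box}) indicates how to recover a system from such an object.

\subsection{Subdividing boxes}

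\begin{lem}\label{lem add}
Let $B=(x,x')\times(y,y')$ be a box and $z\in(x,x')$ a generic point. Put
$B_1=(x,z)\times(y,y')$ and $B_2=(z,x')\times(y,y')$. There is an exact
sequence, natural in $Y\in\D$,
\[0\to Y(B_2)\to Y(B)\to Y(B_1)\to0 .\]
By symmetry, the same holds when the second interval is subdivided.
\end{lem}

\begin{proof}
Consider the maps
\[H(zy)\to H(xy)\to H(x'y')\to H(zy').\]
By Lemma \ref{lem moves}, the composition of the first two has image $Y(B_2)$,
the composition of the last two has image $Y(B_1)$, and the composition of all
three is zero. It remains to prove exactness in the middle.

Let $\xi\in H(xy)$ map to zero in $H(zy')$. The move $zy'\to xy$ factors through
$xz$. By Lemma \ref{lem exact} for the points $z,y',x$, the image of $\xi$ in
$H(xz)$ comes from an element of $H(xy')$. Let $\eta$ be the image of that
element in $H(xy)$. Then $\xi-\eta$ maps to zero in $H(xz)$. By Lemma
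\ref{lem exact} for the points $x,z,y$, it comes from $H(zy)$. Finally, $\eta$
maps to zero in $H(x'y')$, because the composition $x'y'\to xy\to xy'$ takes
$x'$ to $y'$. So the image of $\xi$ in $Y(B)$ lies in $Y(B_2)$.
\end{proof}

\subsection{Multiplicity spaces}
Let $Y\in\D^G$ satisfy (F). Its \emph{support} is the set of lines $\ell$ such
that $Y(B)\ne0$ for every box $B$ containing $\ell$.

\begin{lem}\label{lem supp}
\begin{enumerate}
\item The support is a finite union of orbits of axes.
\item If a box $B$ contains no line of the support, then $Y(B)=0$.
\item Let $\ell$ be an axis, and let $B=(x,x')\times(y,y')$ contain $\ell$ and
no other line of the support. Then the map $H(\ell)\to H(x'y')$ has image
$Y(B)$, and its kernel does not depend on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F) and Lemma \ref{lem add}, the function $\mu(B)=\dim Y(B)$ is finite and
additive under subdivision. It is therefore monotone.

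(1) If $B$ contains $r$ lines of the support, we can subdivide it so that they
lie in different boxes. Hence $r\le\mu(B)$. So the support is locally finite,
and it is $G$-invariant.

(2) A line on the boundary of $B$ has a generic endpoint, so by (1) it is not in
the support. The compact closure of $B$ is therefore covered by finitely many
boxes with $\mu=0$. Each box of a sufficiently fine subdivision of $B$ lies in
one of them.

(3) By (2) and additivity, every box $B'$ with $\ell\in B'\subset B$ has
$\mu(B')=\mu(B)$. Choose lines $\ell_j=x_jy_j$ as in Lemma \ref{lem lim}, with
$\ell_0=xy$. By the Mittag-Leffler condition, $H(\ell)$ and $H(\ell_j)$ have the
same image in $H(xy)$ for large $j$. So the image of $H(\ell)$ in $H(x'y')$ is
the subspace $Y((x_j,x')\times(y_j,y'))$ of $Y(B)$. It equals $Y(B)$, since the
dimensions agree.

For $\ell\in B'\subset B$, the map attached to $B'$ factors through the map
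attached to $B$. Both have rank $\mu(B)$, so their kernels agree. Two arbitrary
choices of $B$ can be compared through their intersection.
\end{proof}

Let $V_\ell(Y)$ be the quotient of $H_Y(\ell)$ by the kernel in (3). These
spaces form a system $\V(Y)$. They are functorial for morphisms in $\D$,
equivariant or not. For $Y=X(\W)$, the quotient map is the projection of the
product in Lemma \ref{lem lim} onto its factor $\ell'=\ell$. Hence
\begin{equation}\label{eq V}
\V(X(\W))=\W,\qquad \V(X(\W)[1])\cong\W\otimes\chi ,
\end{equation}
and $\V$ sends a matrix to its diagonal.

\begin{lem}\label{lem iso}
Let $X,Y\in\D^G$ satisfy \textup{(F)} and \textup{(C)}. If a morphism
$\phi:X\to Y$ in $\D$ induces isomorphisms $V_\ell(X)\to V_\ell(Y)$ for all axes
$\ell$, then it is an isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lem supp}, the map $X(B)\to Y(B)$ is bijective if $B$ contains at
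most one line of the two supports. By subdivision and the five lemma, it is
bijective for every box. Let $\zl$ be a generic line. By (C), each element of
$H_X(\zl)$ lies in one of its subspaces $X(B)$, and likewise for $Y$. So
$H_X(\zl)\to H_Y(\zl)$ is bijective. By means of $\epsilon$, the same holds in
every degree.
\end{proof}

\subsection{Decomposition}

\begin{thm}\label{thm dec}
An object $Y\in\D^G$ lies in $\C$ if and only if it satisfies \textup{(F)} and
\textup{(C)}, and then $Y\cong X(\V(Y))$. The category $\C$ is an algebraic
triangulated category with finite dimensional morphism spaces and split
idempotents. Its indecomposable objects correspond bijectively to the tagged
geodesics, and $X(\ell,V)[1]\cong X(\ell,V\otimes\chi)$.
\end{thm}

\begin{proof}
We saw in section \ref{s C} that the conditions are necessary. Suppose that $Y$
satisfies them, and put $\V=\V(Y)$. Choose a linear section
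$V_\ell\to H_Y(\ell)$ for each axis. Together they define a morphism
$\psi:X(\V)\to Y$ in $\D$ which induces the identity on each $V_\ell$. By Lemma
\ref{lem iso}, it is an isomorphism in $\D$.

Next we show that the sections can be chosen equivariantly. Fix an axis $\ell$,
put $K=G_\ell$, and consider the exact sequence of $K$-modules
\begin{equation}\label{eq split}
0\to U\to H_Y(\ell)\to V_\ell\to0 .
\end{equation}
The map $\psi$ identifies the vector space $U$ with $\prod V_{\ell'}$, where
$\ell'$ runs over the lines of the support crossing $\ell$. These lines form
finitely many $K$-orbits, so $\angle(\ell,\ell')$ takes finitely many values.
Filter $U$ by the subproducts defined by $\angle(\ell,\ell')\ge\omega$, for
these values $\omega$.

Transported along $\psi$, the action of $h\in K$ on $Y$ differs from its
standard action on $X(\V)$ by an automorphism of $X(\V)$ in $\D$. The diagonal
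of this automorphism is the identity, because both actions induce the same
action on $\V$. By (\ref{eq matrix}) and Lemma \ref{lem moves}(3), its other
entries strictly increase the angle with $\ell$. Hence the filtration of $U$ is
$K$-invariant, and $K$ acts in the standard way on its subquotients. These are
therefore finite sums of modules coinduced from the finite groups
$G_{\ell\ell'}$. By Lemma \ref{lem K}, we get $\Ext^1_K(V_\ell,U)=0$. So
(\ref{eq split}) splits.

Choose a $G_\ell$-linear section for one axis $\ell$ in each orbit of the
support. By Lemma \ref{lem uct}, these sections lift to a morphism $X(\V)\to Y$
in $\D^G$. It is a quasi-isomorphism by Lemma \ref{lem iso}. This proves the
first statement.

Both conditions pass to shifts and to direct summands. Let $X\to Y\to Z\to X[1]$
be a triangle with $X,Z\in\C$. Then $Y$ satisfies (C) by the five lemma. Given
crossing generic lines $\zl,\zl''$, factor the move $\zl\to\zl''$ through a
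generic line $\zl'$ crossing both. By exactness at $H_Y(\zl')$, the rank of
$H_Y(\zl'')\to H_Y(\zl)$ is at most the sum of the ranks of
$H_Z(\zl'')\to H_Z(\zl')$ and $H_X(\zl')\to H_X(\zl)$. So $Y$ satisfies (F).

Thus $\C$ is a thick subcategory of $\D^G$, and so it is algebraic with split
idempotents. Its morphism spaces are finite dimensional by Proposition
\ref{prop hom}. By (\ref{eq V}), the additive functors $X$ and $\V$ induce
inverse bijections on isomorphism classes, and the formula for the shift holds.
\end{proof}

\section{Equivalence of categories}\label{s4}

We now fix an admissible pair $(\tau,m)$ on a closed surface $S$.

\subsection{A geodesic triangulation}

\begin{lem}\label{lem metric}
There is a hyperbolic metric on $S$, with cone angle $\pi/m_p$ at each $p\in M$,
for which the arcs of $\tau$ are geodesic.
\end{lem}

\begin{proof}
For the bipyramid, glue six copies of the triangle with angles
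$\pi/3,\pi/4,\pi/4$. In the other case we use circle packings, as in
\cite[Chapter 13]{Th}. Given radii $r_p>0$, give an arc from $p$ to $q$ the
length $r_p+r_q$. In a triangle with radii $r_1,r_2,r_3$, the angle $\omega$ at
the first vertex satisfies
\[\tan^2\frac\omega2=\frac{\sinh r_2\,\sinh r_3}{\sinh r_1\,\sinh(r_1+r_2+r_3)}
\le\frac1{\sinh r_1}.\]
It increases with $r_2$ and with $r_3$.

Let $\Theta_p(r)$ be the total angle at $p$. For small equal radii $r^0$, it is
close to $n_p\pi/3>\pi/m_p$. So the set of all $r\ge r^0$ with
$\Theta_p(r)\ge\pi/m_p$ for every $p$ is non-empty. By the inequality above, it
is compact. Choose a point of it which maximizes $\sum r_p$. If
$\Theta_p>\pi/m_p$ for some $p$, we could increase $r_p$ slightly without
leaving the set. Hence $\Theta_p=\pi/m_p$ for all $p$.
\end{proof}

With this metric $S$ is an orbifold $\HH/G$, and we put $\C=\C(G)$. The
triangulation lifts to a tiling of $\HH$, with vertices, edges and faces. The
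vertices are exactly the points with non-trivial stabilizer. A vertex over $p$
lies in $2N_p$ faces. Its stabilizer is cyclic of order $2m_p$, so it contains a
half-turn.

This half-turn maps each edge at the vertex to its straight continuation. So
each edge extends to a line which is a union of edges in a single $G$-orbit. We
call these lines \emph{walls}. A wall is an axis whose stabilizer is generated
by half-turns about vertices. Walls cross only at vertices, and their orbits
correspond to the arcs $i\in Q_0$.

\begin{lem}\label{lem face}
A triangle bounded by three walls is a face.
\end{lem}

\begin{proof}
Give each corner of a face at a vertex over $p$ the formal angle $\pi/N_p$.
Define the defect of a face as $\pi$ minus the sum of its formal angles. A
triangle $\Delta$ bounded by walls is a union of faces. The formal angles in
$\Delta$ add up to $2\pi$ at an interior vertex, and to $\pi$ at a vertex inside
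a side. By Euler's formula, the total defect of its faces is $\pi$ minus the sum
of the formal angles at the three corners of $\Delta$.

If all $N_p\ge4$, each defect is at least $\pi/4$, so $\Delta$ has at most three
faces. A vertex of the tiling in $\Delta$ other than a corner would lie in at
least four of them. Hence there is no such vertex, and $\Delta$ is a face. For
the bipyramid, each defect is $\pi/6$ and the total defect is at most $\pi/4$.
\end{proof}

\subsection{A tilting object}
Choose a wall $L_i$ over each arc $i$. Put $T_i=X(L_i,k)$, where $k$ is the
trivial module, and $T=\bigoplus_i T_i$.

\begin{prop}\label{prop tilt}
$T$ is a basic tilting object of $\C$, and $T[2]\cong T$.
\end{prop}

\begin{proof}
By Theorem \ref{thm dec}, $T$ is basic and $T[2]\cong T$. We apply Proposition
\ref{prop hom} with $n=1$. The stabilizer of a wall, or of two crossing walls,
contains a half-turn. So all the groups $\Hom(k,\chi)$ which occur vanish. Also
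$\Ext^1_{G_{L_i}}(k,k)=0$ by Lemma \ref{lem K}. Hence $\Ext^1(T,T)=0$.

Let $X=X(\ell,V)$ be indecomposable, with $\Ext^1(T,X)=0$ or $\Ext^1(X,T)=0$.
Suppose that $\ell$ is not a wall. Then it meets the interior of a face. It
cannot both enter and leave that face through a vertex, so it crosses a wall at
a point with trivial stabilizer. This crossing contributes $\dim V$ to both
groups, a contradiction.

So $\ell$ is a wall. At each of its vertices it crosses another wall. This
crossing contributes zero only if the half-turn about the vertex acts trivially
on $V$. These half-turns generate $G_\ell$, hence $V=k$.
\end{proof}

\begin{prop}\label{prop end}
The algebra $\Gamma=\End_\C(T)^{op}$ is isomorphic to $\Lambda$.
\end{prop}

\begin{proof}
Let $L,L'$ be crossing walls. Turn $L$ counterclockwise about the crossing point
until it reaches $L'$. Each half of $L$ sweeps out $r$ corners, the first of
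which lies over an arrow $\za$, and $1\le r<N_\za$. We call $(\za,r)$ the
\emph{type} of $(L,L')$. The types correspond bijectively to the $G$-orbits of
such pairs. Let $u(\za,r)$ be the matrix with entry $1$ at the pairs of type
$(\za,r)$, and $0$ elsewhere.

Let $e_i\in\Gamma$ be the idempotent of $T_i$, and let $J$ be the ideal of
morphisms with zero matrix. By Proposition \ref{prop hom} and Lemma \ref{lem K},
we have $J=\bigoplus_ikz_i$ with $0\ne z_i\in e_i\Gamma e_i$, and the $e_i$ and
the $u(\za,r)$ form a basis of $\Gamma/J$. In particular,
\[\dim\Gamma=2|Q_0|+\sum_\za(N_\za-1)=\sum_\za N_\za .\]

We compute products in $\Gamma/J$ with (\ref{eq matrix}) and Lemma
\ref{lem moves}(3). The product $u(\za,r)u(\beta,s)$ counts pairwise crossing
walls $L,L',L''$, with $(L,L')$ of type $(\za,r)$ and $(L',L'')$ of type
$(\beta,s)$, such that $\angle(L,L')<\angle(L,L'')$. By Lemma \ref{lem face},
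there are two cases.
\begin{enumerate}
\item The three walls pass through one vertex. Then $\beta=g^r(\za)$, and the
inequality means that $r+s<N_\za$. The pair $(L,L'')$ has type $(\za,r+s)$, and
it determines $L'$.
\item The three walls bound a face. An exterior angle of a triangle is larger
than each non-adjacent interior angle. So the inequality holds exactly when the
arrows in this face run $L\to L'\to L''\to L$. Then $r=s=1$ and $\beta=f(\za)$,
and $(L,L'')$ has type $(\bar\za,N_{\bar\za}-1)$. Each pair of this type arises
from exactly two faces, which are exchanged by the half-turn about $L\cap L''$.
\end{enumerate}
Since $f(\za)\ne g(\za)$, we obtain
\begin{align*}
u(\za,r)\,u(g^r(\za),1)&=u(\za,r+1)\qquad\text{for }r+1<N_\za,\\
u(\za,1)\,u(f(\za),1)&=2\,u(\bar\za,N_{\bar\za}-1).
\end{align*}

Since $Q$ has no loops, for an arrow $\za:i\to j$ the matrix $u(\za,1)$ has a
unique lift to $e_i\Gamma e_j$. This defines a homomorphism
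$\Phi:kQ\to\Gamma$ which sends the arrows into the radical, and
$\im\Phi+J=\Gamma$. The relations (R1) with all $c_p=2$ hold modulo $J$. They
hold in $\Gamma$, because the source and target of $\za f(\za)$ are different.
By Lemma \ref{lem alg}(1), $\Phi$ factors through $\Lambda$, taken with the
scalars $c_p=2$.

It remains to show that $J\subset\im\Phi$. The product of $z_i$ with the image
of an arrow, on either side, lies in $J\cap e_j\Gamma e_l$ for some $j\ne l$, so
it is zero. Also $z_i^2\in kz_i$, and $z_i$ is a non-unit of the local algebra
$e_i\Gamma e_i$, so $z_i^2=0$. Hence $kz_i$ is a simple submodule of
$e_i\Gamma$. By Propositions \ref{prop known}(2) and \ref{prop tilt}, the
algebra $\Gamma$ is self-injective. So $kz_i$ lies in every non-zero submodule
of $e_i\Gamma$. For an arrow $\za$ starting at $i$, this gives
\[z_i\in\Phi(\za)\Gamma=\Phi(\za)(\im\Phi+J)\subset\im\Phi .\]
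Thus $\Lambda\to\Gamma$ is surjective. It is bijective by Lemma
\ref{lem alg}(2), and Lemma \ref{lem alg}(3) removes the restriction on the
scalars.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm equiv}
Let $(S,M)$ be a closed surface with punctures which is not a sphere with at
most four punctures. Write $S=\HH/G$ as above, using an admissible
triangulation with all $m_p=1$. There is a triangle equivalence
\[\C(G)\longrightarrow\C_{(S,M)}\]
which sends $T$ to the canonical tilting object. In particular, the
isomorphism classes of indecomposable objects of $\C_{(S,M)}$ correspond
bijectively to the tagged geodesics. These are
\begin{enumerate}
\item the primitive closed geodesics in $S\setminus M$, each with an
indecomposable local system, and
\item the geodesics in $S$ with both ends in $M$ and interior in $S\setminus M$,
each with an indecomposable representation of the infinite dihedral group which
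has one generating involution for each end.
\end{enumerate}
Geodesics are unoriented and may intersect themselves.
\end{thm}

\begin{proof}
By Theorem \ref{thm dec}, Propositions \ref{prop tilt} and \ref{prop end}, and
section \ref{s cluster}, the pair $(\C,T)$ satisfies the hypotheses of
Proposition \ref{prop known}(3). This gives the equivalence, and Theorem
\ref{thm dec} gives the bijection.

An axis containing no vertex has cyclic stabilizer, and its quotient is a
primitive closed geodesic. An axis containing a vertex is preserved by the
half-turn about it. Its stabilizer is then generated by the half-turns about two
consecutive vertices on it, and its quotient is the segment between them.
Conversely, each geodesic in (1) or (2) lifts and extends to a single orbit of
axes.
\end{proof}

\begin{rem}
The orbits of axes correspond to the conjugacy classes of maximal infinite
virtually cyclic subgroups of the orbifold fundamental group $G$. So the list
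does not depend on the metric. The hypothesis $\operatorname{char}k\ne2$ is
needed for our construction: it enters in Lemma \ref{lem K}, and again through
the scalars $c_p=2$.
\end{rem}

\section{Dimension of $\Ext^1$}\label{s5}

\begin{thm}\label{thm ext}
For every cocompact Fuchsian group $G$ and all systems $\V,\W$,
\[\dim\Ext^1_{\C(G)}(X(\V),X(\W))=e(\V,\W).\]
In particular, for $(S,M)$ as in Theorem \ref{thm equiv}, the dimension of
$\Ext^1$ between any two objects of $\C_{(S,M)}$ is their crossing number.
\end{thm}

\begin{proof}
Take $n=1$ in Proposition \ref{prop hom}. By Lemma \ref{lem K}, the space
$\Ext^1_{G_\ell}(V_\ell,W_\ell)$ has the same dimension as
$\Hom_{G_\ell}(W_\ell,V_\ell\otimes\chi)$. The other terms are the remaining
terms in the definition of $e$.
\end{proof}

For tags of dimension one, the formula takes the form known from \cite{Sch,QZ}.

\begin{cor}
Let $\gamma,\gamma'$ be geodesics as in Theorem \ref{thm equiv}(2), with a sign
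at each end. The dimension of $\Ext^1$ between the corresponding objects is the
sum of
\begin{enumerate}
\item the number of pairs $(s,s')$ of interior parameters at which $\gamma$ and
$\gamma'$ cross transversally,
\item the number of pairs formed by an end of $\gamma$ and an end of $\gamma'$
which lie at the same puncture, have different directions and have opposite
signs,
\item the number $2$, if $\gamma=\gamma'$ and the signs differ at both ends.
\end{enumerate}
\end{cor}

\begin{proof}
The pairs in (1) correspond to the orbits of crossing lifts with trivial
stabilizer. The stabilizer of a vertex consists of the identity and a half-turn,
so it preserves each line through the vertex. Hence the other orbits of crossing
lifts correspond to the pairs of ends at one puncture with different
directions. Such a pair contributes $1$ if its signs are opposite, and $0$
otherwise. The second sum in the definition of $e$ gives (3).
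\end{proof}

\section{Applications}\label{s6}

\subsection{Auslander--Reiten triangles}
Let $(S,M)$ be as in Theorem \ref{thm equiv}, and let $(\ell,V)$ be a tagged
geodesic. By Lemma \ref{lem K}, there is an almost split sequence
$0\to V\otimes\chi\to E\to V\to0$ of finite dimensional $G_\ell$-modules.

\begin{prop}
The induced triangle
\[X(\ell,V\otimes\chi)\to X(\ell,E)\to X(\ell,V)\xrightarrow{\ \delta\ }X(\ell,V\otimes\chi)[1]\]
is an Auslander--Reiten triangle.
\end{prop}

\begin{proof}
Put $X=X(\ell,V)$ and $X'=X(\ell,V\otimes\chi)\cong X[1]$. The cluster category
is $2$-Calabi--Yau. So $\Hom(X,X'[1])$ has a simple socle over $\End(X')$, and
the non-zero elements of this socle give the Auslander--Reiten triangle. We have
$\delta\ne0$, since $\V$ sends the triangle back to a non-split sequence.

A radical endomorphism of $X'$ has the form $X(\psi_0)+\psi_1$, where $\psi_0$
is a radical endomorphism of $V\otimes\chi$ and $\psi_1$ has zero diagonal. The
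first summand kills $\delta$, because the sequence is almost split. The sequence
splits over $k$, so in Lemma \ref{lem uct} the morphism $\delta$ lies in
\[\Ext^1_{G_\ell}(V,H_{X'}(\ell))=\Ext^1_{G_\ell}(V,V_\ell(X')).\]
By naturality, $\psi_1$ acts as zero on this space.
\end{proof}

This identifies the tubes found in \cite{VD}. Each geodesic between punctures
carries exactly two tubes of rank two, and all other tubes are homogeneous.

\subsection{Jacobian algebras and weighted surface algebras}
Propositions \ref{prop tilt} and \ref{prop end} hold for all admissible weights.
Together with Proposition \ref{prop known}(1) and Theorems \ref{thm dec} and
\ref{thm ext}, they give the following.

\begin{cor}
Let $(\tau,m)$ be admissible. The category of finite dimensional left
$\Lambda$-modules is equivalent to $\C(G)/\add T$. The indecomposable modules
correspond bijectively to the tagged geodesics other than the $(L_i,k)$. The
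module of $(\ell,V)$ has dimension $e((L_i,k),(\ell,V))$ at the vertex $i$.
\end{cor}

For example, glue two triangles to a sphere with three punctures, and choose
weights $a,b,c\ge2$. Then $\Lambda$ is an algebra of quaternion type with three
simple modules. Its indecomposable modules are classified by the tagged
geodesics of the Fuchsian triangle group of signature $(2a,2b,2c)$.

\subsection{Type $D_n$}
The model of \cite{Sch} can be seen inside ours. Let $n\ge4$, let $\tau$ be the
bipyramid over an $n$-gon, and take all $m_p=1$. Let $R$ be the sum of the $T_i$
over the arcs not incident to the north pole. By \cite[Section 4]{IY}, the
objects $X$ with $\Ext^1(R,X)=0$, taken modulo $\add R$, form a triangulated
category with the same groups $\Ext^1$. By \cite[Theorem 7.4]{Ke2}, it is the
cluster category obtained by deleting the vertices of $R$ from the quiver with
potential. What remains is the quiver with potential of the once-punctured
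$n$-gon, so this category has type $D_n$.

By Theorem \ref{thm ext}, its indecomposable objects are the tagged geodesics
inside the northern polygon, other than its sides, on whose tags the half-turns
at the corners act trivially. The polygon lifts to a centrally symmetric convex
$2n$-gon, and these geodesics lift to its diagonals. There are $n(n-2)$
symmetric pairs of diagonals missing the center, each with one possible tag.
There are $n$ diameters, each with two. These are the $n^2$ tagged edges of
\cite{Sch}.

\end{document}
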